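# Improved rounding for multi-route cuts

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the $k$-route multicut problem we are given a graph with edge costs and $h$ terminal pairs, and must delete a cheapest set of edges so that no pair remains $k$-connected. Barman and Chawla gave an $O(\log^2 h)$ approximation for $k=2$, later improved to $O(\log h\log\log h)$. We give an $O(\log h)$ approximation for both edge and node connectivity, which matches the integrality gap of the natural LP. With a single source we obtain a constant factor. For arbitrary $k$ and arbitrary costs we give an $O(k\log^2k\log^3h)$ approximation for edge connectivity. If the threshold may be exceeded by a factor $1+\xi$, for any fixed $\xi>0$, the ratio becomes $O(\log^3h)$. For node connectivity we obtain $O(k^3\log^2k\log^4h)$. To our knowledge these are the first polylogarithmic approximations for multicut with general costs that meet a fixed threshold $k\ge4$ exactly.

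## 1 Introduction

A multicut disconnects each of several terminal pairs. A *$k$-route multicut* only has to leave each pair with fewer than $k$ disjoint paths. Such cuts are the bottlenecks of a network that must tolerate $k-1$ failures. For $k=1$, the region growing technique of Garg, Vazirani and Yannakakis [8] gives an $O(\log h)$ approximation, which is still the best known. For larger $k$ there are two new obstacles. The LP assigns a different metric to each pair, and the edges spared in one cut create paths for other pairs.

Chekuri and Khanna [5] gave the first polylogarithmic approximation for $k=2$. Barman and Chawla [3] obtained $O(\log^2h)$ by recursive region growing. Chuzhoy, Makarychev, Vijayaraghavan and Zhou [7] improved this to $O(\log^{3/2}h)$. Guruganesh, Sanità and Swamy [10] reached $O(\log h\log\log h)$, with extensions to some node-deletion variants. Anand [1] recently removed a similar $\log\log$ factor for graph layout problems, by a method different from ours.

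Less is known for $k\ge3$. With unit costs there are good bicriteria algorithms [7, 10]. With general costs, Kolman and Scheideler handled $k=3$ [11], and also the single-source case with a loss exponential in $k$ [12]. For general multicut, the algorithms of [7] either exceed the threshold by a factor $O(\log h)$, or exceed it by a factor 2 and take time $n^{O(k)}$. For node connectivity, a loss of $k^{\Omega(1)}$ is unavoidable unless P = NP [7].

### Our results and techniques

Table 1 lists our results. All of them hold for arbitrary edge costs and are relative to the LP optimum.

| Problem | Previous best result | Our result |
|---|---|---|
| SS-2-EDRC, SS-2-NDRC | $O(\log h)$ [3] | $O(1)$ |
| MC-2-EDRC | $O(\log h\log\log h)$ [10] | $O(\log h)$ |
| MC-2-NDRC | $O(\log^{3/2}h)$ [7] | $O(\log h)$ |
| SS-$k$-EDRC | $2^{O(k)}\log^2h$ [12] | $O(k\log^2k\log^2h)$ |
| MC-$k$-EDRC | polylogarithmic for $k=3$ [11] | $O(k\log^2k\log^3h)$ |
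| MC-$k$-EDRC, bicriteria | $(O(\log h),O(\log^3h))$; $(2,\tilde O(\log^{5/2}h))$ in time $n^{O(k)}$ [7] | $(1+\xi,\ O_\xi(\log^3h))$ |
| MC-$k$-NDRC | bicriteria, in time $n^{O(k)}$ [7] | $O(k^3\log^2k\log^4h)$ |

Table 1: Summary of results. The problems are defined in Section 2.

For $k=2$ we do not use the metrics of the individual pairs at all. We first split the graph into clusters with shallow shortest-path trees. Inside a cluster we grow regions according to the labels that Suurballe and Tarjan [13] use to compute shortest pairs of disjoint paths. The edges that pay for a region never appear in a later subproblem, so the recursion loses nothing.

For general $k$ we process the level sets of the LP metrics in random order, uncrossing all remaining sets against each processed one. An individual set may get worse. However, posimodularity shows that the sets do not get worse on average, because any two of them are equally likely to play either role. Uncrossing of this kind goes back to Gomory and Hu [9] and is used to analyze multi-route cuts in [3, 7]. Random orders are used for partitioning in [4], and together with uncrossing in [2]. Our extension to node connectivity uses the terminal sampling idea of Chuzhoy and Khanna [6].

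We also show that the integrality gap is $\Omega(k\log h)$. Our bound for $k=2$ is therefore tight for this LP. For general $k$ we fall short of the lower bound by a factor $O(\log^2k\log^2h)$.

## 2 Problem set-up

The input is an undirected graph $G=(V,E)$ with costs $c_e\ge0$, pairs $(s_1,t_1),\dots,(s_h,t_h)$ with $h\ge2$, and a threshold $k\ge2$. In MC-$k$-EDRC we seek a cheapest $F\subseteq E$ such that every pair has fewer than $k$ edge-disjoint paths in $G-F$. In MC-$k$-NDRC the paths are internally node-disjoint. The prefix SS means that all the $s_i$ equal one vertex $s$. An $(\alpha,\beta)$ approximation leaves at most $\alpha(k-1)$ paths per pair and costs at most $\beta$ times the optimum.

For NDRC we first subdivide every edge, giving both halves the original cost. This does not change the problem. It makes the graph simple and the terminals pairwise nonadjacent.

### LP relaxation

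For EDRC we use the relaxation of [3]:

$$\min\sum_e c_ex_e\quad\text{s.t.}\quad \sum_{e\in P}(x_e+y^i_e)\ge1\ \ \forall i,\ \forall\, s_i\text{-}t_i\text{ paths }P;\qquad \sum_ey^i_e\le k-1\ \ \forall i;\qquad x,y\ge0. \tag{ED-LP}$$

The relaxation (ND-LP) for NDRC is the same, except that $y^i$ is placed on the vertices other than $s_i,t_i$. Both are valid by Menger's theorem and can be solved in polynomial time.

### Notation

- $(x,y)$ is an optimal solution and $z=\sum_ec_ex_e$. We call $x_e$ the *length* of $e$. If $z=0$, deleting all edges of positive length is free and feasible, so we assume $z>0$.
- For an edge set $F$, $c(F)$ is its total cost.
- In Section 5 we aim to leave fewer than $K$ paths, for a *target* $K\ge k$. The *slack* is $\varepsilon=1-(k-1)/K$, so $\varepsilon\ge1/K$. We may assume $K\le|E|$, since otherwise nothing needs to be deleted.

## 3 Region growing along a shortest-path tree

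In this section $G$ is simple and $\Delta=1/20$. A *cluster* is a vertex set with a root such that every vertex $v$ is at distance $\pi(v)<\Delta$ from the root in the induced subgraph. Fix a cluster and a shortest-path tree $T$ in it, and let $T_v$ be the set of descendants of $v$, including $v$. For an edge $uv$ of the cluster, the *reduced length* of the arc $(u,v)$ is

$$\ell(u,v)=x_{uv}+\pi(u)-\pi(v)\in[0,2x_{uv}].$$

It is zero when $u$ is the parent of $v$. Let $Q(u,v)$ be the set of vertices on the tree path between $u$ and $v$, excluding their lowest common ancestor.

A *piece* is the vertex set $W$ of a connected subtree of $T$. Fix a piece and a *start set* $B_0\subseteq W$ containing its root. Build a digraph on $W$ as follows. For every edge $uv$ of $G[W]$, taken in both directions, and every $w\in Q(u,v)$, add an arc $w\to v$ of length $\ell(u,v)$. Let $\tau(v)\in[0,\infty]$ be the distance from $B_0$ to $v$ in this digraph.

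For a radius $\rho\ge0$, call $v$ *settled* if $\tau(v)\le\rho$. The *anchor* of a vertex is its lowest settled ancestor, possibly itself. The vertices with anchor $w$ form a piece $W_w$ rooted at $w$, and these *new pieces* partition $W$. Let $C_\rho$ be the set of edges of $G[W]$ that join different new pieces and have at least one unsettled end.

**Lemma 1** *(a) Every cycle of $G[W]-C_\rho$ lies inside one new piece or consists of settled vertices.*

*(b) For an edge $e=uv$ of $G[W]$ let $\rho_e=\min_{w\in Q(u,v)}\tau(w)$. Then $e$ joins different new pieces if and only if $\rho_e\le\rho$. If $e\in C_\rho$, then $\rho_e\le\rho<\rho_e+2x_e$.*

*Proof:* Once $C_\rho$ is removed, every edge of $G[W]$ leaving $W_w$ is incident to $w$. A cycle through an unsettled vertex of $W_w$ therefore stays in $W_w$. This proves (a).

The anchors of $u$ and $v$ differ exactly when $Q(u,v)$ contains a settled vertex. If moreover $v$ is unsettled, then $\rho<\tau(v)\le\rho_e+\ell(u,v)\le\rho_e+2x_e$. ■

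Let $z_\rho$ be the sum of $c_ex_e$ over the edges of $G[W]$ that join different new pieces.

**Lemma 2** *One can find in polynomial time a radius $\rho<1/4$ with $c(C_\rho)\le\beta(z/h+2z_\rho)$, where $\beta=4\ln(2h+1)$.*

*Proof:* Let $\mathcal V(\rho)=z/h+\int_0^\rho c(C_{\rho'})\,d\rho'$. By Lemma 1(b), $\mathcal V(\rho)\le z/h+2z_\rho\le(2h+1)z/h$. If no radius works, then $\mathcal V'>\beta\mathcal V$ almost everywhere on $[0,1/4)$. Hence $\mathcal V(1/4)>e^{\beta/4}z/h=(2h+1)z/h$, a contradiction. Both $C_\rho$ and $z_\rho$ change only at values of $\tau$, so it suffices to try these values. ■

We use two kinds of start set. Each is built around a tree edge $pr$ of $W$, where $p$ is the parent of $r$.

- **Kind A:** $p$ is the root of $W$, and $B_0=\{p,r\}$.
- **Kind B:** $B_0=\{r\}\cup(W\setminus T_r)$.

**Lemma 3** *For either kind, every $v\in W\setminus B_0$ with $\tau(v)<\infty$ lies on a cycle of $G$ that contains the edge $pr$ and has length at most $\tau(v)+5\Delta$.*

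*Proof:* By the definition of $\tau$ there are vertices $v_0\in B_0$ and $v_1,\dots,v_m=v$ outside $B_0$, and arcs $(u_j,v_j)$ of total reduced length $\tau(v)$, with $v_{j-1}\in Q(u_j,v_j)$.

Delete $pr$ from $T[W]$ and orient the two resulting trees away from $p$ and from $r$. Call the result $T'$. It differs in orientation from $T$ only on the path from the root of $W$ to $p$, so its arcs have total reduced length at most $2\Delta$. Let $D$ consist of $T'$ and the arcs $(u_j,v_j)$.

We claim that for every $j\ge1$ and every vertex $q\ne v_j$, the digraph $D-q$ has a path from $\{p,r\}$ to $v_j$. We use induction on $j$. If the $T'$-path to $v_j$ avoids $q$, we are done. If the $T'$-path to $u_j$ avoids $q$, follow it and then the arc $(u_j,v_j)$.

Otherwise $q$ is a common ancestor of $u_j$ and $v_j$ in one tree of $T'$. Since $v_j\notin B_0$, this tree is oriented as in $T$, and its root is its only vertex in $B_0$. Thus $v_{j-1}$ is a proper descendant of $q$ and an ancestor of $u_j$ or of $v_j$. In particular $v_{j-1}\notin B_0$, so $j>1$. By induction we can reach $v_{j-1}$ avoiding $q$. From there we descend to $v_j$, or descend to $u_j$ and use $(u_j,v_j)$. This proves the claim.

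By Menger's theorem, $D$ has paths from $p$ and from $r$ to $v$ that share only $v$. Their total reduced length is at most $\tau(v)+2\Delta$. The length of each exceeds its reduced length by at most $\pi(v)<\Delta$. Adding the edge $pr$, of length less than $\Delta$, closes the cycle. ■

## 4 2-route cuts

We reduce both versions of the problem to the following task. We are given a simple graph in which the terminals are pairwise nonadjacent and

$$\text{every cycle through both } s_i \text{ and } t_i \text{ has length at least } 1. \tag{1}$$

We must destroy all such cycles without deleting an edge of length zero.

For NDRC, (1) follows from the LP. The two halves of the cycle have total $(x+y^i)$-length at least 2, and $y^i$ contributes at most 1.

For EDRC the same argument shows that any two edge-disjoint $s_i$-$t_i$ paths have total length at least 1. Replace each vertex $v$ by two copies $v^1,v^2$. Replace each edge $e=uv$ by an edge $a_eb_e$ of the same cost and length. Join $a_e$ to $u^1,u^2$ and $b_e$ to $v^1,v^2$ by edges of length zero. The new pairs are $(s_i^1,t_i^1)$.

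A cycle through a new pair projects to two edge-disjoint $s_i$-$t_i$ walks, so (1) holds. Conversely, two edge-disjoint paths lift to such a cycle, one path through the first copies and one through the second. It therefore suffices to solve the task above.

### 4.1 Single-source multiple-sink 2-route cuts

Choose a radius uniformly from $[0,\Delta)$ and delete the boundary of the ball of that radius around $s$. The expected cost is at most $20z$. Let $W$ be the ball, viewed as a cluster rooted at $s$. Let $B_0$ consist of $s$ and its children. Delete $C_\rho$ for $\rho$ uniform in $[0,1/4)$. By Lemma 1(b), this has expected cost at most $8z$.

Suppose that a sink $t_i\in W$ is settled. It is not in $B_0$, since it is not adjacent to $s$. Apply the induction of Lemma 3 with $T'=T$, paths starting at $s$, and $q\notin\{s,v_j\}$. It goes through because a proper descendant of $q\ne s$ is not in $B_0$. We obtain two internally disjoint $s$-$t_i$ paths of total length at most $\rho+2\Delta<1$, contradicting (1).

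So every sink in $W$ is unsettled. Its anchor is not $s$, because the children of $s$ are settled. By Lemma 1(a), no surviving cycle contains both $s$ and a sink. Each of the two random choices has polynomially many outcomes, and we can try them all.

**Theorem 4** *SS-2-EDRC and SS-2-NDRC have deterministic polynomial-time algorithms that return a solution of cost at most $28z$.*

### 4.2 2-route multicuts

We begin with ordinary region growing [8]. Growing balls of radius less than $\Delta$ around the $s_i$, each in the graph left by the earlier balls, produces disjoint clusters that cover all the $s_i$. Their boundary edges have positive length and total cost $O(\Delta^{-1}\log h)\,z$. The full algorithm is in Figure 1.

---

**Input:** A graph with lengths satisfying (1).
**Output:** A set of edges meeting every cycle through a terminal pair.

1. Compute the clusters and delete their boundary edges. The clusters are the initial pieces.
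2. While some piece $W$ contains at least two terminals, let $q$ be the lowest common ancestor of its terminals, and do:
   - (a) If $q$ is the root of $W$, use kind A, with $p=q$ and $r$ a child of $q$ such that $T_r\cap W$ contains a terminal. Otherwise use kind B with $r=q$.
   - (b) Choose $\rho$ by Lemma 2, delete $C_\rho$, and replace $W$ by the new pieces.

---

Figure 1: Algorithm for 2-route multicut

**Lemma 5** *When the algorithm stops, no cycle through a terminal pair survives.*

*Proof:* We show that every surviving cycle through a pair lies inside a current piece. This suffices, because at the end no piece contains two terminals. It holds after Step 1. By Lemma 1(a), it remains to show that in Step 2 no such cycle consists of settled vertices.

The terminals in $B_0$ belong to $\{p,r\}$. Suppose first that only $B_0$ is settled. For kind A it has two vertices and spans no cycle. For kind B it contains at most one terminal.

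Otherwise, by Lemma 3, every settled terminal lies on a cycle through $pr$ of length less than $1/4+5\Delta=1/2$. The union of two cycles that share an edge is 2-connected. Any two settled terminals therefore lie on a common cycle of length less than 1. By (1), they do not form a pair. ■

**Lemma 6** *Step 2 is executed at most $4h$ times.*

*Proof:* The pieces are disjoint and there are at most $2h$ terminals. So fewer than $2h$ executions put the terminals of $W$ into two or more new pieces. Every execution of kind A does so, since $W$ has terminals both inside and outside $T_r$, and $r$ is settled.

If an execution of kind B does not, then the common anchor of the terminals lies in $T_r$ and is an ancestor of all of them. It is therefore $r$, and the next execution on this piece is of kind A. ■

An edge counted in $z_\rho$ lies inside no later piece, so it is counted only once. By Lemmas 2 and 6, Step 2 costs at most $\beta(4z+2z)$ in total. By Lemma 1(b) it deletes no edge of length zero.

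**Theorem 7** *MC-2-EDRC and MC-2-NDRC have deterministic polynomial-time algorithms that return a solution of cost $O(\log h)\,z$.*

## 5 $k$-route cuts

### 5.1 Integrality gap

We combine the $\Omega(k)$ example of [3] with the $\Omega(\log h)$ gap for multicut.

**Theorem 8** *For all $K\ge k$ there are instances, with $h$ arbitrarily large, in which every edge set leaving fewer than $K$ edge-disjoint paths per pair costs $\Omega(\varepsilon^{-1}\log h)\,z$. In particular, (ED-LP) has integrality gap $\Omega(k\log h)$.*

*Proof:* By [8] there are unit-cost multicut instances with a fractional solution $x^0$ of value $z_0$ and integral optimum $z_1=\Omega(z_0\log h)$. Replace each edge by $2K$ parallel unit-cost copies. Attach a new source $s_i'$ to each $s_i$ by $K$ parallel edges of cost $Kz_1$ each, and use the pairs $(s_i',t_i)$.

Set $y^i=(k-1)/K$ on the edges at $s_i'$, and $x=\varepsilon x^0$ on the copies. This solution is feasible, so $z\le2K\varepsilon z_0$.

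Consider an integral solution that deletes no edge at a new source. The original edges that lose more than $K$ copies must form a multicut. Hence every integral solution costs at least $Kz_1$. ■

### 5.2 Split instances and profiles

It is convenient to separate the two roles that an edge plays in the LP. A *split instance* consists of:

- a finite set $N$ of points, with at most $h$ pairs $(s_i,t_i)$ of distinct points, and a target $K$;
- *blue* edges, which have costs $c_e$ and lengths $x_e$, with $\sum_e c_ex_e=z$;
- *red* hyperedges, which cannot be deleted.

For $S\subseteq N$, let $\delta(S)$ be the set of blue edges with exactly one end in $S$. Let $d(S)$ be the number of red hyperedges that meet both $S$ and its complement. The function $d$ is nonnegative, symmetric and submodular. Consequently

$$d(A\setminus B)+d(B\setminus A)\le d(A)+d(B). \tag{2}$$

A set $F$ of blue edges *resolves* pair $i$ if some $S$ separating $s_i$ from $t_i$ has $\delta(S)\subseteq F$ and $d(S)<K$.

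Given $F$, a *profile* of *height* $H$ for pair $i$ is a function $g:N\to[0,H]$ with $g(s_i)=0$, $g(t_i)=H$, and $|g(u)-g(v)|\le x_{uv}$ for every blue edge $uv\notin F$. Its *level sets* are $S_\theta=\{v:g(v)\le\theta\}$ for $0\le\theta<H$. Its *surplus* is

$$\int_0^H\Big(1-\frac{d(S_\theta)}K\Big)d\theta=H-\frac1K\sum_{R\text{ red}}\Big(\max_Rg-\min_Rg\Big).$$

The surplus is at most the height. A profile remains a profile when $F$ grows.

**Lemma 9** *Let $S_a$ be sets containing $s_i$ and not $t_i$, with masses $m_a\ge0$. Suppose that $\sum_{a:\,e\in\delta(S_a)}m_a\le x_e$ for every blue edge $e\notin F$. Then $g(v)=\sum_{a:\,v\notin S_a}m_a$ is a profile of height $\sum_am_a$ and surplus at least $\sum_am_a(1-d(S_a)/K)$.*

*Proof:* On any edge or hyperedge, $\max g-\min g$ is at most the total mass of the sets that split it. ■

### 5.3 One round of random uncrossing

A round starts with a set $F$ and a set $J$ of pairs, each having a profile of height at most $\mu$. For each pair in $J$ we create one *item* $a$ for each distinct level set $S_a^0$ of its profile. The *mass* $m_a$ is the measure of the levels $\theta$ that give this set. Each item carries a current set $S_a$, initially $S_a^0$.

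The round also maintains a partition of $N$ into *cells*, initially $\{N\}$. Items are initially *alive*. Both terminals of an alive item will always lie in one cell, called the cell of the item.

Give each point $v$ volume $\sum_{e\ni v}c_ex_e$, summed over blue edges, plus $z/h$ for each pair that contains $v$. The total volume is at most $4z$. For an alive item $a$ with cell $U$, put

$$\sigma(a)=\min\{\operatorname{vol}(U\cap S_a),\ \operatorname{vol}(U\setminus S_a)\}.$$

Both sides contain a terminal, so $z/h\le\sigma(a)\le4z$. The *class* of $a$ is $\lfloor\log_2(h\sigma(a)/z)\rfloor$. There are at most $L=\lfloor\log_24h\rfloor+1$ classes. Let $\eta=\mu/(2L)$.

---

**Input:** A set $F$, and a profile of height at most $\mu$ for each pair in $J$.
**Output:** An enlarged $F$ and, for each pair in $J$, either the verdict "resolved" or a new profile.

1. *Discard* every alive item with $d(S_a)\ge K$.
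2. For each pair, while it has alive items and those in its highest occupied class have total mass less than $\eta$, *set aside* the items of that class.
3. If no item is alive, go to Step 5. Otherwise take a cell $U$ with an alive item, and draw an alive item $b$ of $U$ with probability proportional to its mass. Add $\delta(S_b)$ to $F$, and split $U$ into $U\cap S_b$ and $U\setminus S_b$.
4. For each alive item $a$ of $U$, do the following, and then return to Step 1.
   - (a) If $S_b$ separates the terminals of $a$, *retire* $a$ and declare its pair resolved.
   - (b) Otherwise let $O$ be the side of $(S_b,N\setminus S_b)$ that contains neither terminal. Replace $S_a$ by whichever of $S_a\setminus O$ and $S_a\cup O$ has smaller $d$.
5. For each pair not declared resolved, apply Lemma 9 to its set-aside items.

---

Figure 2: One round. Items that are discarded, set aside or retired are no longer alive, and their sets do not change again.

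Each execution of Step 3 resolves the pair of $b$, so there are at most $h$ executions. The verdicts are correct because $d(S_b)<K$.

**Lemma 12 and Lemma 11** below bound the progress and the cost of a round. Both rely on the following invariants.

**Lemma 10** *For every alive item $a$ with cell $U$:*

1. *$S_a\cap U=S_a^0\cap U$;*
2. *every edge of $\delta(S_a)\setminus F$ lies in $\delta(S_a^0)$ and has both ends in $U$.*

*Moreover, Step 5 produces profiles of height at most $\mu/2$.*

*Proof:* Step 4(b) changes $S_a$ only inside $O$, and the new cell is $U\setminus O$. The new set either contains $O$ or avoids it. So each of its boundary edges either lies in $\delta(S_b)\subseteq F$, or is an old boundary edge with both ends outside $O$. Both invariants follow by induction.

By the first invariant, $\sigma(a)$ never increases. Thus the highest occupied class of a pair never rises, and it falls each time Step 2 sets items aside. The total mass set aside for a pair is therefore at most $L\eta=\mu/2$.

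For a blue edge $e$ outside the initial $F$, the items of one pair with $e\in\delta(S_a^0)$ have total mass at most $x_e$. The second invariant, applied when an item is set aside, now gives the hypothesis of Lemma 9. ■

**Lemma 11** *The edges added in a round have expected cost $O(z\log^2h/\mu)$. If all pairs have the same source, a variant of the round has expected cost $O(z\log h/\mu)$.*

*Proof:* Consider an execution of Step 3, and a pair with alive items in $U$. Sums over $a$ below range over these items. Let $M$ be the largest value of $\sigma$ among them. By Step 2,

$$\sum_am_a\sigma(a)\ge\eta M/2.$$

By Lemma 10, the sets $U\cap S_a$ form a chain, and so do the sets $U\setminus S_a$. The union of the lighter sides of these items therefore has volume at most $2M$. Every edge of $\delta(S_a)\setminus F$ has an end in this union. Each such edge $e$ is counted with total mass at most $x_e$. Hence

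$$\sum_am_a\,c(\delta(S_a)\setminus F)\le2M\le\frac4\eta\sum_am_a\sigma(a).$$

Summing over pairs, the conditional expected cost of this execution is at most $4/\eta$ times the conditional expectation of $\sigma(b)$.

Each time a point lies on the lighter side, the volume of its cell is at least halved and remains at least $z/h$. This happens at most $\log_24h$ times. So the values $\sigma(b)$ sum to at most $4z\log_24h$ over the round, which gives the first bound.

With a common source, define $\sigma(a)=\operatorname{vol}(U\setminus S_a)$ instead. Lemma 10 and the displayed inequalities still hold. Only the cell containing the source has alive items, so the sets $U\setminus S_b$ are disjoint over the round. The values $\sigma(b)$ now sum to at most $4z$. ■

**Lemma 12** *Suppose every input profile has surplus at least $\lambda>0$, and let $0<\gamma<1$. Say that a pair* succeeds *if it is declared resolved or its new profile has surplus at least $(1-\gamma)\lambda$. The expected number of successful pairs is at least $\gamma\lambda|J|/\mu$.*

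*Proof:* Define the *size* of an item to be $d(S_a)$ if it is alive or set aside, $0$ if it is retired, and $K$ if it is discarded. Its *value* is $m_a(1-\text{size}/K)$. The total value is initially at least $\lambda|J|$. Steps 1 and 2 do not decrease it. We show that Steps 3 and 4 do not decrease it in expectation.

For alive items $a,b$ of $U$, let $D(a,b)$ be the change in the size of $a$ if $b$ is drawn. We claim that

$$D(a,b)+D(b,a)\le0. \tag{3}$$

There are three cases.

- Each of $S_a,S_b$ separates the terminals of the other item. This includes $a=b$. Then both terms are at most zero.
- Exactly one does, say $S_b$ separates the terminals of $a$. Then $D(a,b)=-d(S_a)$. Adding or removing a side of $S_a$ raises $d(S_b)$ by at most $d(S_a)$, so $D(b,a)\le d(S_a)$.
- Neither does. Let $A$ be the side of $S_a$ that avoids the terminals of $b$, and $B$ the side of $S_b$ that avoids the terminals of $a$. Up to complementation, $A\setminus B$ is one of the two options for $a$ when $b$ is drawn. Likewise $B\setminus A$ is an option for $b$ when $a$ is drawn. Now (3) follows from (2).

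If $m$ is the total alive mass in $U$, the expected change in total value is

$$-\frac1{Km}\sum_{a,b}m_am_bD(a,b),$$

which is nonnegative by (3). The final total value therefore has expectation at least $\lambda|J|$.

The items of any one pair have final value at most $\mu$. For an unsuccessful pair only the set-aside items contribute, and by Lemma 9 their value is less than $(1-\gamma)\lambda$. If $X$ pairs succeed, we get $\lambda|J|\le\mu\,\mathbb E X+(1-\gamma)\lambda|J|$. ■

### 5.4 Iterating the rounds

A successful pair is either resolved or has its height bound halved, at almost no loss of surplus. Since surplus cannot exceed height, this cannot go on for long.

**Theorem 13** *Suppose that each pair of a split instance has a given profile of height at most 1 and surplus at least $\varepsilon$, relative to $F=\emptyset$. Then one can find a set $F$ that resolves all pairs and has expected cost*

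$$O\big(\varepsilon^{-1}\log^2(2/\varepsilon)\log^3h\big)\,z.$$

*The expected running time is polynomial in the input size and $1/\varepsilon$. With a common source, $\log^3h$ improves to $\log^2h$.*

*Proof:* Let $I=\lceil\log_2(4/\varepsilon)\rceil$ and $\gamma=1/(2I)$. We run stages $j=0,\dots,I-1$. At the start of stage $j$, every pair not yet declared resolved has a profile of height at most $\mu=2^{-j}$ and surplus at least $\lambda=(1-\gamma)^j\varepsilon\ge\varepsilon/2$.

During the stage we repeat rounds on the pairs that have not yet succeeded in it. These pairs keep the profiles they had at the start of the stage. A pair that succeeds without being resolved saves its new profile for the next stage.

By Lemma 12, each round multiplies the expected number of remaining pairs by at most $1-\gamma\lambda/\mu$. The stage therefore has $O(\mu\log h/(\gamma\lambda))$ rounds in expectation. Lemma 11 bounds the expected cost of each round conditionally on the past. So the stage has expected cost $O(z\log^3h/(\gamma\lambda))=O(Iz\log^3h/\varepsilon)$. With a common source we save a factor $\log h$.

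A pair that is left after the last stage would have a profile of height at most $\varepsilon/4$ and surplus at least $\varepsilon/2$, which is impossible. Summing over the $I$ stages gives the cost bound.

Each round takes polynomial time. All masses are integer multiples of the reciprocal of a common denominator of the initial profile values, so the numbers involved stay of polynomial size. ■

### 5.5 The edge-disjoint case

Subdivide each edge $e=uv$ by a point $n_e$. Make $un_e$ blue, with cost $c_e$ and length $x_e$, and make $\{n_e,v\}$ red. For pair $i$ give this red edge length $y^i_e$, and let $g_i$ be the distance from $s_i$, truncated at 1. Then $g_i$ is a profile of height 1 and surplus at least $1-(k-1)/K=\varepsilon$.

Deleting a blue edge stands for deleting the corresponding edge of $G$. If $S$ witnesses that pair $i$ is resolved, then fewer than $K$ surviving edges of $G$ leave $S\cap V$. So Theorem 13 applies.

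Taking $K=k$ gives $\varepsilon=1/k$. Taking $K=\lfloor(1+\xi)(k-1)\rfloor+1$ with $0<\xi\le1$ gives $\varepsilon\ge\xi/2$.

**Theorem 14** *MC-$k$-EDRC has a randomized $O(k\log^2k\log^3h)$ approximation. For every $0<\xi\le1$ it also has a randomized*

$$\big(1+\xi,\ O(\xi^{-1}\log^2(2/\xi)\log^3h)\big)$$

*approximation. The connectivity guarantees always hold. The cost bounds, relative to $z$, and the polynomial running time hold in expectation. For SS-$k$-EDRC, $\log^3h$ improves to $\log^2h$.*

### 5.6 The node-disjoint case

Take $K=k$ and $\varepsilon=1/k$. The points are the vertices $v$ and the incidences $(e,v)$ of $G$. Each edge $e=uv$ becomes a blue edge between $(e,u)$ and $(e,v)$. Each vertex $v$ gives a red hyperedge $R_v$, consisting of $v$ and its incidences.

For pair $i$, allow a move between any two points of $R_v$ at length $y^i_v$, taking $y^i=0$ at $s_i$ and $t_i$. The distance from $s_i$, truncated at 1, is again a profile of height 1 and surplus at least $\varepsilon$. None of its level sets $S_\theta$ splits $R_{s_i}$ or $R_{t_i}$.

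We must also prevent uncrossing from placing a terminal in its own separator. Sample each vertex into a set $X$ independently with probability $1/k$. Contract each $R_v$ with $v\in X$ to a point. The hyperedges are disjoint, so these points are distinct.

Fix a pair $i$ and condition on $s_i,t_i\in X$. Call $\theta$ *usable* if $d(S_\theta)<k$ and $S_\theta$ splits no contracted hyperedge. A level with $d(S_\theta)<k$ is usable with probability at least $(1-1/k)^{k-1}>1/3$. Put

$$Y_0=\int_0^1\max\{0,\,1-d(S_\theta)/k\}\,d\theta\ge\varepsilon,$$

and let $Y$ be the same integral over the usable levels. Since $0\le Y\le Y_0$ and $\mathbb EY\ge Y_0/3$, we have $Y\ge Y_0/6$ with probability at least $1/5$. In that event Lemma 9 gives a profile in the contracted instance with height at most 1 and surplus at least $\varepsilon/6$.

So each pair has both terminals in $X$ and obtains such a profile with probability at least $1/(5k^2)$. Apply Theorem 13 to all pairs for which this happens. The set that resolves such a pair splits fewer than $k$ hyperedges $R_v$, all with $v\notin X$. These vertices separate $s_i$ from $t_i$ in $G-F$.

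We repeat with fresh samples until every pair has been treated, and delete the union of the resulting edge sets. The expected number of samples is $O(k^2\log h)$.

**Theorem 15** *MC-$k$-NDRC has a randomized algorithm with expected polynomial running time that always returns a feasible solution, of expected cost $O(k^3\log^2k\log^4h)\,z$.*

## 6 Open problems

The main question is whether Theorem 8 is tight, that is, whether (ED-LP) can always be rounded at cost $O(\varepsilon^{-1}\log h)\,z$. Theorem 7 proves this for $k=K=2$, but we have not been able to prove it in general. Our three factors of $\log h$ come from the number of classes, the depth of the recursion, and the repetition of rounds. It would be interesting to remove any one of them, even for $k=3$. We have also not treated node costs, or thresholds that vary from pair to pair.
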